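\documentclass[secnumarabic,amssymb,nobibnotes,aps,prd]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Gravitational Lensing by Loop Quantum Gravity Motivated Rotating Black Holes at Arbitrary Spin and Optimal EHT Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the lensing by the loop quantum gravity motivated rotating black hole (LMRBH) of mass $M$, spin $a$ and polymer length $l$, with no restriction on the spin. We obtain the photon orbit, the critical impact parameter and the leading strong deflection coefficient in closed parametric form. We prove that the exact deflection angle of every scattered equatorial ray increases with $l$. Our main result holds at every inclination. Writing $l=Mv\sqrt{1+v}$, we prove that every LMRBH shadow contains a disc of radius $M(2+v)\sqrt{2v}$, and that for $1/\sqrt2\le l/M\le4\sqrt5$ this disc is itself a shadow. The Event Horizon Telescope (EHT) $1\sigma$ size limits then give $l\le2.353M$ for M87* and $l\le1.933M$ for Sgr A* (VLTI prior), and both bounds are optimal. For black holes proper, whose horizon lies at non-negative radius, Sgr A* requires $l<1.43M$ at all spins and inclinations, while $l=1.42M$ is allowed. The so-called no-horizon (NH) spacetimes cast closed convex shadows of every areal radius larger than $M$, at every inclination. These results reverse two earlier conclusions, namely that the EHT leaves $l$ unrestricted and that it excludes the NH spacetimes.
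\end{abstract}
\maketitle

\section{Introduction}
The Event Horizon Telescope (EHT) has measured the shadow sizes of M87* and Sgr A* \cite{EHT87,EHTSgr,Koch}. A shadow is bounded by rays that wind indefinitely around the compact object \cite{Bardeen}, and the neighbouring rays form the relativistic images of strong gravitational lensing \cite{VE,Bozza}. Both effects can therefore test proposed modifications of the Kerr geometry.

One such proposal comes from loop quantum gravity (LQG). Peltola and Kunstatter \cite{PK} found a regular static black hole with a polymer length $l$, whose lensing was studied by Kumar Walia \cite{Walia}. Its rotating counterpart, the LQG-motivated rotating black hole (LMRBH), was built in Ref.~\cite{KIG22} by the modified Newman--Janis algorithm \cite{AA}. Islam et al.\ \cite{Islam} compared its shadows numerically with the EHT data at inclinations $17^\circ$ and $50^\circ$. They reported an allowed region with $l\le0.348M$ and found the no-horizon (NH) spacetimes almost excluded. Kumar, Islam and Ghosh \cite{KIG} then computed the equatorial strong deflection observables numerically. They concluded that the EHT restricts the spin, leaves $l$ free, and excludes the NH spacetimes entirely.

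Much has since been learned about related metrics. Critical curves and photon ring parameters of separable spacetimes are available at general inclination \cite{Yan}, and Wong and Mummery \cite{WM} describe critical curves as envelopes of conics. Closed photon rings without a horizon are known for several other rotating metrics \cite{KG,Ali,IWZG}. Lower bounds on the shadow size have been proved for static black holes under energy conditions \cite{Hod} and tested on rotating examples \cite{FL}, but the LMRBH violates these conditions. To our knowledge, no lower bound on its shadow valid at all spins and inclinations is known. Such a bound is needed to constrain $l$, because spin can offset the growth of the shadow with $l$.

Our aim is to find the best such bound. The method is to inscribe an explicit ellipse in the shadow, and it applies to any metric of the same form. We also extend the equatorial analysis of Ref.~\cite{KIG} to all spins and all impact parameters.

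Section~\ref{S2} treats the equatorial photon orbits, the lensing observables and the deflection angle. In Sect.~\ref{S3} we find the smallest shadow and study the NH spacetimes. The EHT constraints are derived in Sect.~\ref{S4}, and Sect.~\ref{S5} concludes. We set $G=c=M=1$.

\section{Gravitational lensing by LMRBH at arbitrary spin}\label{S2}
The LMRBH metric \cite{KIG22} can be written as
\begin{equation}\label{metric}
ds^2=-\frac{\Delta}{\rho^2}(dt-a\sin^2\theta\,d\phi)^2+\frac{\rho^2}{\Delta}dr^2+\rho^2d\theta^2+\frac{\sin^2\theta}{\rho^2}\left[(Y+a^2)d\phi-a\,dt\right]^2,
\end{equation}
where $l>0$ and
\begin{equation}
y=\sqrt{r^2+l^2},\quad Y=y^2,\quad f=\frac{r-2}{y},\quad \rho^2=Y+a^2\cos^2\theta,\quad \Delta=a^2+Yf .
\end{equation}
The metric is analytic across $r=0$. Since $\Delta\to\pm\infty$ as $r\to\pm\infty$, $\Delta$ always has a largest real zero $r_h$ \cite{KIG22}. We speak of a \emph{black hole} if $r_h\ge0$, which covers the regions BH-I, BH-II and BH-III of Ref.~\cite{KIG}. The NH spacetimes are those with $r_h<0$.

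We have
\begin{equation}
\frac{d\Delta}{dr}=\frac qy,\qquad q=2r^2-2r+l^2 .
\end{equation}
For $l\ge1/\sqrt2$, $\Delta$ is thus strictly increasing, and the black holes are the metrics with $a^2\le2l$. For $l\le1/\sqrt2$, $q$ has zeros $r_-\le r_+$, and the extremal spin $a_e>0$ is defined by $\Delta(r_+)=0$. Since $(2-r)y\le(1+l/2)^2$ for $r\ge0$, any metric with $|a|>1+l/2$ is NH.

Consider an equatorial ray with impact parameter $u=\mathcal L/\mathcal E>0$. It is prograde for $a>0$ and retrograde for $a<0$. Put $j=u-a$ and $P=Y-aj$. The geodesic equations give $d\phi/dr=\pm\Phi/\sqrt{\mathcal R}$, with
\begin{align}
\Phi&=j+\frac{aP}{\Delta}=\frac{Y(a+jf)}{\Delta},\label{Phi}\\
\mathcal R&=P^2-j^2\Delta=Y(z-z_0),\qquad z=Y+j^2(1-f),\quad z_0=u^2-a^2 .\label{Req}
\end{align}
Because $f<1$, a ray with a turning point has $z_0>0$, hence $j>0$. Its outermost turning point $r_0$ is positive, since $z(-r)\ge z(r)$ for $r\ge0$ and $dz/dr<0$ at $r=0$. For $r>0$ the derivative
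\begin{equation}\label{fY}
f_Y\equiv\frac{\partial f}{\partial Y}=\frac{2r+l^2}{2ry^3}
\end{equation}
is positive and decreasing. Thus $z$ is a strictly convex function of $Y$.

\subsection{Photon orbits and observables}
A circular photon orbit satisfies $\partial z/\partial Y=0$ and $z=z_0$, that is, $j^2f_Y=1$ and $2aj=Y-j^2f$. Solving these for the spin gives
\begin{equation}\label{orbit}
a=A(r)\equiv(6r+l^2-2r^2)\sqrt{\frac{y}{8r(2r+l^2)}},\qquad
u_{ps}=a+\sqrt{\frac{2ry^3}{2r+l^2}} .
\end{equation}
Let $\Pi=6r^3+4l^2r^2+l^4$. On the orbit, $\Delta=P^2/j^2$ and
\begin{equation}\label{onorbit}
P=\frac{Yq}{2(2r+l^2)},\qquad \Phi=\frac{2j(2r+l^2)}{q},\qquad
\frac{d^2\mathcal R}{dr^2}=-2rY\frac{d\ln f_Y}{dr}=\frac{2\Pi}{2r+l^2}>0 .
\end{equation}
Differentiating Eq.~(\ref{orbit}), we find
\begin{equation}
\frac{dA}{dr}=-\frac{q\,\Pi}{2rY(2r+l^2)}\sqrt{\frac{y}{8r(2r+l^2)}} .
\end{equation}
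Moreover, $A\to+\infty$ as $r\to0^+$ and $A\to-\infty$ as $r\to\infty$. Hence $A(r)=a$ has a largest solution $r_{ps}>0$ for every $a$. There $q>0$, except when $a=A(r_+)=a_e$.

For $a\ne a_e$ this orbit lies outside $r_h$. If $l>1/\sqrt2$ or $r_{ps}>r_+$, then $\Delta$ increases from its positive value at $r_{ps}$. If $r_{ps}<r_-$, then $a>A(r_+)=a_e$, so the local minimum $\Delta(r_+)$ is also positive. Thus every non-extremal LMRBH, including every NH spacetime, has an unstable prograde and an unstable retrograde photon orbit.

At a double zero of $\mathcal R$ with $\mathcal R''>0$, the strong deflection expansion \cite{Bozza} reads $\alpha_D=-\bar a\ln(u/u_{ps}-1)+\bar b+o(1)$, with $\bar a=\Phi/\sqrt{\mathcal R''/2}$. Equation~(\ref{onorbit}) gives
\begin{equation}\label{abar}
\bar a=\frac{2r+l^2}{2r^2-2r+l^2}\sqrt{\frac{8ry^3}{6r^3+4l^2r^2+l^4}}\;\Bigg|_{r=r_{ps}} .
\end{equation}
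Equations (\ref{orbit}) and (\ref{abar}) fix the image position $\theta_\infty=u_{ps}/D_{OL}$ for a lens at distance $D_{OL}$, the relative magnitude $r_{\rm mag}=5\pi/(\bar a\ln10)$, and the time delay $\Delta T_{2,1}\approx2\pi u_{ps}$. As a check, $(a,l)=(0.8,2)$ gives $r_{ps}=2.5945$, $u_{ps}=5.256$, $\bar a=1.338$ and $r_{\rm mag}=5.10$, in agreement with Table I of Ref.~\cite{KIG}.

\subsection{Deflection angle at arbitrary impact parameter}
We now prove that \emph{at fixed $a$ and $u$, the exact deflection angle is strictly increasing in $l$ for as long as the ray is scattered}. At fixed $Y$, lowering $l$ raises $\Delta$ and lowers $\mathcal R$, so a scattered ray remains scattered. Along such a ray $\Delta>0$ and $P\ge j\sqrt\Delta$, and convexity gives $\partial z/\partial Y>0$. We may therefore integrate over $z$:
\begin{equation}\label{abel}
\alpha_D+\pi=2\int_{r_0}^\infty\frac{\Phi\,dr}{\sqrt{\mathcal R}}=\int_{z_0}^\infty\frac{W\,dz}{\sqrt{z-z_0}},\qquad W=\frac{a+jf}{\Delta\,T}.
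\end{equation}
Here, with $\chi=r/y$ and $n=1-j^2/y^3$,
\begin{equation}
T=\chi\frac{\partial z}{\partial Y}=\chi n-\frac{j^2(1-\chi^2)}{2Y}.
\end{equation}
Since $T>0$, we have $0<n<1$.

The limit $z_0$ does not depend on $l$. At fixed $z$, $Y$ decreases as $l$ increases. Also, $W$ depends on $l$ only through $Y$, because $f=1-(z-Y)/j^2$ and $\chi=f+2/y$. Let a dot denote $d/dY$ at fixed $z$. It suffices to show that $a+jf>0$ and
\begin{equation}\label{goal}
\frac{\dot W}{W}=\frac{1}{j(a+jf)}-\frac{\dot\Delta}{\Delta}-\frac{\dot T}{T}<0 .
\end{equation}
From $\dot f=1/j^2$ and $\dot\chi=n/j^2$ we obtain $\dot\Delta=f+Y/j^2$ and
\begin{equation}\label{Tdot}
\dot T=\frac{n^2}{j^2}+\frac{\chi(3-n)}{2Y}+\frac{j^2(1-\chi^2)}{2Y^2},\qquad
\frac{\dot T}{T}>\frac{n}{\chi j^2}+\frac1{nY}>0 .
\end{equation}

\paragraph{Prograde and static case, $a\ge0$.}
Using $P^2\ge j^2\Delta$ and $aj+P=Y$, we have
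\begin{equation}
j(a+jf)=\frac{ajP+j^2\Delta}{Y}\ge\frac{j^2\Delta}{P}>0,\qquad
\dot\Delta=\frac\Delta Y+\frac{P(Y+aj)}{j^2Y}>\frac P{j^2}.
\end{equation}
Thus $\dot\Delta/\Delta$ alone exceeds the first term of Eq.~(\ref{goal}).

\paragraph{Retrograde case, $a<0$.}
Put $m=-aj>0$ and $F=j^2f$, so that $j(a+jf)=F-m$. A subscript $0$ refers to the turning point. There $F_0=Y_0+2m$, and $F\ge F_0$ along the ray. The condition $j^2f_Y<1$ at $r_0$ gives
\begin{equation}
Y_0+2m<\frac{2r_0(r_0-2)}{2r_0+l^2}\,Y_0\le\frac{r_0-2}{1+y_0-r_0}\,Y_0 ,
\end{equation}
where we used $l^2\ge2r_0(y_0-r_0)$. Hence $r_0>3$ and $m(2+y_0-r_0)<(r_0-2)Y_0$. The last inequality says $m(1-f_0)<f_0Y_0$, so
\begin{equation}
\frac{m}{F-m}\le\frac{m}{Y_0+m}<f_0\le f .
\end{equation}
Since $F>2m$, it follows that
\begin{equation}
\frac1{F-m}-\frac{\dot\Delta}{\Delta}=\frac{mY+m^2+mF-F^2}{(F-m)(YF+m^2)}<\frac{m}{(F-m)F}<\frac1{j^2}.
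\end{equation}
As $y>3$, Eq.~(\ref{Tdot}) gives $\dot T/T>n/j^2+1/y^3=1/j^2$. This proves Eq.~(\ref{goal}).

The trend found numerically in Ref.~\cite{KIG} near $u_{ps}$ therefore holds for all scattered equatorial rays. In particular, each is bent more than in the Kerr spacetime of the same mass and spin.

\section{Shadows at arbitrary spin and inclination}\label{S3}
Reference \cite{KIG} took $2\theta_\infty$ as the shadow diameter. For $a\ne0$, however, $\theta_\infty$ locates only one edge of a displaced shadow, whose edge-on width is $u_{ps}(a)+u_{ps}(-a)$. We therefore work with the whole shadow.

Let $a\ge0$, and let a distant observer at inclination $\theta_o$ use Bardeen's screen coordinates $(\alpha,\beta)$ \cite{Bardeen}. The radial potential is $\mathcal R=(Y+a^2-a\xi)^2-\Delta[\eta+(\xi-a)^2]$, with $\xi=-\alpha\sin\theta_o$ and $\eta=\beta^2+(\alpha^2-a^2)\cos^2\theta_o$ \cite{Islam}. Define
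\begin{equation}
a_\perp=a\sin\theta_o,\quad a_\parallel=a\cos\theta_o,\quad w=Y+a_\parallel^2,\quad X=\alpha+a_\perp=k\cos\varphi,\quad\beta=k\sin\varphi .
\end{equation}
Then
\begin{equation}\label{Rgen}
\mathcal R=(w+a_\perp X)^2-k^2\Delta .
\end{equation}
The shadow is the set of screen points for which $\mathcal R>0$ for all $r>r_h$. Since $\mathcal R(-r)\ge\mathcal R(r)$ for $r\ge0$, a ray that reaches $r=0$ never turns back. The NH shadow is thus the same whether the spacetime is continued to $r_h<0$ or ends on an absorbing surface at $r=0$.

Inside the shadow, $w+a_\perp X$ cannot vanish for $r>r_h$, so it stays positive. The shadow is therefore given by
\begin{equation}\label{conics}
k\left(\sqrt\Delta-a_\perp\cos\varphi\right)<w\qquad\text{for all }r>r_h .
\end{equation}
For each $r$ this is a convex region bounded by a conic (cf.\ Ref.~\cite{WM}). If $\Delta>a_\perp^2$, as holds for all $r>2$, the conic is an ellipse with semi-axes
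\begin{equation}\label{outer}
\frac{w\sqrt\Delta}{\Delta-a_\perp^2},\qquad\frac{w}{\sqrt{\Delta-a_\perp^2}} .
\end{equation}
Every shadow is thus bounded and convex. We write its area as $\pi R_A^2$ and call $R_A$ its areal radius.

\subsection{Inscribed ellipses}
Equation (\ref{conics}) bounds the shadow from outside. To bound it from inside, suppose that for some constants $e_0$, $e_1$ and $e_2\ge0$,
\begin{equation}\label{major}
Yf\le e_2Y^2+e_1Y-e_0\qquad(r\ge0).
\end{equation}
This condition involves neither the spin nor the inclination. Define
\begin{align}
d_0&=e_0+(e_1-1)a_\parallel^2-e_2a_\parallel^4, & d_1&=e_1-2e_2a_\parallel^2,\nonumber\\
\mathcal D&=e_1^2+4e_2(e_0-a_\parallel^2), & \mathcal D_a&=e_1^2+4e_2(e_0-a^2).\label{defs}
\end{align}
We claim that \emph{if $d_0>0$ and $\mathcal D_a>0$, the shadow contains the ellipse}
\begin{equation}\label{inner}
\frac{\mathcal D}{\mathcal D_a}\left(X-\frac{2a_\perp d_1}{\mathcal D}\right)^2+\beta^2<\frac{4d_0}{\mathcal D},
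\qquad\text{so that}\qquad R_A^2\ge\frac{4d_0\sqrt{\mathcal D_a}}{\mathcal D^{3/2}} .
\end{equation}

Indeed, Eq.~(\ref{major}) says that $\Delta\le h(w)\equiv e_2w^2+d_1w-d_0+a_\perp^2$. Hence
\begin{equation}
\mathcal R\ge Q(w)\equiv(w+a_\perp X)^2-k^2h(w).
\end{equation}
Regard $Q$ as a polynomial in the real variable $w$. Using $\mathcal D=d_1^2+4e_2d_0$ and $\mathcal D_a=\mathcal D-4e_2a_\perp^2$, its discriminant is
\begin{equation}
k^2\left[\mathcal DX^2+\mathcal D_a\beta^2-4a_\perp d_1X-4(d_0-a_\perp^2)\right].
\end{equation}
Completing the square shows that the bracket is negative exactly in the ellipse (\ref{inner}). For such a point with $k\neq0$, $Q$ has no real zero and so has constant sign. The discriminant of $h$ is $\mathcal D_a>0$, so $h$ has a real zero, and $Q\ge0$ there. Therefore $Q>0$ everywhere and $\mathcal R>0$. For $k=0$ we have $\mathcal R=w^2>0$. This proves the claim.

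\subsection{The smallest shadow}
The slope of $Yf$ is
\begin{equation}\label{slope}
\sigma\equiv\frac{\partial(Yf)}{\partial Y}=\frac{q}{2ry}=1+\frac1y\left[\frac{(y-r)^2}{2r}-1\right].
\end{equation}
The bracket decreases from $+\infty$ to $-1$ as $r$ runs over $(0,\infty)$. Hence $Y-Yf$ is smallest where the bracket vanishes. Calling the value of $y-r$ at that point $v$, we have there
\begin{equation}\label{vpoint}
r=\frac{v^2}2,\qquad y=\frac{v(2+v)}2,\qquad Y-Yf=\frac{v(2+v)^2}{2}.
\end{equation}
So Eq.~(\ref{major}) holds with $e_2=0$, $e_1=1$ and $e_0=v(2+v)^2/2$, and Eq.~(\ref{inner}) gives our main result. \emph{At every spin and inclination, the shadow contains the open disc centred at $(\alpha,\beta)=(a\sin\theta_o,0)$ with radius}
\begin{equation}\label{Rstar}
R_*(l)=(2+v)\sqrt{2v},\qquad\text{where}\quad l=v\sqrt{1+v}.
\end{equation}

\emph{This radius is optimal for $1/\sqrt2\le l\le4\sqrt5$.} In this range $v\le4$, so we may take an observer on the axis and the spin
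\begin{equation}\label{astar}
a_*=\tfrac12(2+v)\sqrt{v(4-v)} .
\end{equation}
At the point (\ref{vpoint}) we then have $w=2e_0$ and $\Delta=e_0>0$. This point lies outside $r_h$ because $\Delta$ is increasing. By Eq.~(\ref{conics}), the shadow lies within the radius $w/\sqrt\Delta=R_*$. It is therefore exactly the disc of radius $R_*$.

For $l>4\sqrt5$ the smallest shadow is the static one. At the static photon orbit, Eq.~(\ref{orbit}) gives $l^2=2r(r-3)$, so $r>8$ and $\sigma=2f=2\sqrt{(r-2)/(3r)}>1$. By Eq.~(\ref{slope}), $\sigma$ decreases until it reaches $1$ and then stays below $1$. The tangent to $Yf$ at this orbit is thus a majorant of the form (\ref{major}), with $e_2=0$, $e_1=2f$ and $e_0=Yf$ evaluated on the orbit. Since $d_0\ge e_0$, every shadow contains a disc of radius $\sqrt{Y/f}=u_{ps}(0)$.

\subsection{Shadows of the NH spacetimes}\label{S3C}
We next show that \emph{at any fixed inclination, the NH shadows take every areal radius $R_A>1$}. The NH region $a^2>\max_{r\ge0}(2-r)y$ is connected. On it the shadow edge is given by
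\begin{equation}
\frac1{k(\varphi)}=\max_{r\ge0}\frac{\sqrt\Delta-a_\perp\cos\varphi}{w}>0 .
\end{equation}
The function being maximized is continuous in $(r,\varphi,a,l)$ and tends to zero locally uniformly as $r\to\infty$. Hence $R_A^2=(2\pi)^{-1}\int k^2d\varphi$ is continuous on the NH region. By Eq.~(\ref{Rstar}) it is unbounded as $l\to\infty$.

Now fix $a>1$ and let $l\to0$, so that the metric is eventually NH. The ellipse (\ref{outer}) at $r=3$ bounds $k$ uniformly. The condition (\ref{conics}) at $r=0$ gives $\limsup k\le a\cos^2\theta_o/(1-\sin\theta_o\cos\varphi)$ for $\varphi\ne0$. Fatou's lemma then yields $\limsup R_A^2\le a^2|\cos\theta_o|$. Since $a$ can be arbitrarily close to $1$, the intermediate value theorem completes the proof.

\section{Constraints from the EHT shadows of M87* and Sgr A*}\label{S4}
The EHT reports the fractional deviation $\delta$ of the shadow size from the Schwarzschild value \cite{Koch,EHTSgr}. We take $\delta=R_A/(3\sqrt3)-1$ and treat the $1\sigma$ intervals in Table~\ref{tab} as limits. An upper limit $R_{\max}=3\sqrt3(1+\delta_{\max})$ requires $R_*(l)\le R_{\max}$. Equation~(\ref{Rstar}) is a cubic in $\sqrt{2v}$, and solving it gives
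\begin{equation}\label{lmax}
l\le l_{\max}=v\sqrt{1+v},\qquad v=\frac83\sinh^2\left[\frac13\,{\rm arsinh}\,\frac{27(1+\delta_{\max})}{8}\right].
\end{equation}
This bound comes from an inscribed disc. It is unchanged if $R_A$ is replaced by half the mean, largest or smallest width of the shadow.

Conversely, for each row of Table~\ref{tab}, every $l\le l_{\max}$ is allowed. Take $\theta_o=0$ and $a=a_*(l_{\max})$, which is NH because $a_*>1+l/2$. The shadow radius equals $R_{\max}$ at $l=l_{\max}$. It is no larger for smaller $l$, since $\Delta$ at fixed $Y$ is then larger. The radius is continuous in $a$, and it is at least $a$ because $\Delta<w$ on the axis. Raising $a$ therefore brings it to exactly $R_{\max}$.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lccccc}
Source & $\delta$ & $R_{\max}$ & $v$ & $l_{\max}$ & $a_*$\\ \hline
M87* & $[-0.18,0.16]$ & 6.028 & 1.4908 & 2.353 & 3.38\\
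Sgr A* (Keck) & $[-0.14,0.05]$ & 5.456 & 1.3368 & 2.043 & 3.15\\
Sgr A* (VLTI) & $[-0.17,0.01]$ & 5.248 & 1.2800 & 1.933 & 3.06
\end{tabular}
\end{ruledtabular}
\caption{Optimal upper limits (\ref{lmax}) on $l$ over all spins and inclinations, and the spins (\ref{astar}) that attain them. Lengths are in units of $M$.}\label{tab}
\end{table}

\paragraph{M87* and the NH spacetimes.}
By Sect.~\ref{S3C}, none of these intervals excludes the NH family at any inclination. As an explicit example, take $(a,l)=(3,\sqrt3)$ and $\theta_o\le17^\circ$, which includes the inclination adopted for M87*. Here $v>1.174$, so the shadow contains a disc of radius $4.86$. At $r=1$ we have $\Delta=7$ and $w=13-a_\perp^2$, with $a_\perp^2<0.77$. By Eq.~(\ref{outer}), the shadow lies in an ellipse with semi-axes below $5.20$ and $4.92$. Hence
\begin{equation}
4.86<R_A<5.06,\qquad-0.07<\delta<-0.02 ,
\end{equation}
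and any two widths of the shadow differ by less than $7\%$. This NH spacetime satisfies all three intervals of Table~\ref{tab}.

\paragraph{Sgr A* as a black hole.}
The limits in Table~\ref{tab} are attained by NH spacetimes, so one can ask for a stronger limit for black holes. We prove that \emph{every black hole with $l\ge1.43$ has $R_A>5.25$ at every inclination}, and so violates the VLTI limit. For $l\ge1.94$ we have $v>1.283$, and this follows from Eq.~(\ref{Rstar}). For $1.43\le l\le1.94$ we use a quadratic majorant.

First let $l=l_1=1.43$, and consider the point $r_1=2.356125$, $y_1=2.756125$. There $Y_1f_1=0.981525\ldots$ and $\sigma_1=0.649491\ldots$. The identity $r^2y_1^2-r_1^2y^2=l_1^2(Y-Y_1)$ gives
\begin{align}
Yf-Y_1f_1-\sigma_1(Y-Y_1)&=\frac{(y-y_1)^2}{y_1}-\frac{(ry_1-r_1y)^2}{2r_1y_1}\nonumber\\
&=\frac{(Y-Y_1)^2}{y_1}\left[\frac1{(y+y_1)^2}-\frac{l_1^4}{2r_1(ry_1+r_1y)^2}\right].\label{rem}
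\end{align}
From $r\le\sqrt2\,y-l_1$ we get $ry_1+r_1y<6.26\,(y-0.62)$. The term subtracted in the bracket therefore exceeds $0.28^3/(y-0.62)^2$. H\"older's inequality gives
\begin{equation}
\frac{0.28^3}{(y-0.62)^2}+\frac{0.72^3}{(y_1+0.62)^2}\ge\frac1{(y+y_1)^2},
\end{equation}
so the bracket is less than $0.72^3/(y_1+0.62)^2<0.012\,y_1$. Expanding Eq.~(\ref{rem}) and rounding the coefficients upwards, we obtain $Yf\le0.012\,Y^2+0.4672\,Y-3.259$.

For $l_1\le l\le1.94$, put $\tau=(l^2-l_1^2)/2$, so that $0\le\tau\le0.86$. At fixed $Y$ we have $\partial(Yf)/\partial(l^2)=-y/(2r)<-1/2$. Hence Eq.~(\ref{major}) holds with
\begin{equation}
e_2=0.012,\qquad e_1=0.4672,\qquad e_0=3.259+\tau .
\end{equation}
A black hole has $a_\parallel^2\le a^2\le2l\le2.86+1.4\tau$. Equation~(\ref{defs}) becomes
\begin{align}
d_0&=3.259+\tau-0.5328\,a_\parallel^2-0.012\,a_\parallel^4,\nonumber\\
\mathcal D&=0.37470784+0.048\,(\tau-a_\parallel^2),\\
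\mathcal D_a&\ge\mathcal D_1\equiv0.23742784-0.0192\,\tau>0 .\nonumber
\end{align}
By Eq.~(\ref{inner}), it is enough to show that
\begin{equation}\label{conc}
4d_0-5.25^2\,\mathcal D^{3/2}\mathcal D_1^{-1/2}>0
\end{equation}
on the quadrilateral $0\le\tau\le0.86$, $0\le a_\parallel^2\le2.86+1.4\tau$. This also implies $d_0>0$.

In the variables $(\tau,a_\parallel^2)$, $d_0$ is concave, while $\mathcal D$ and $\mathcal D_1$ are affine and positive. The function $\mathcal D^{3/2}\mathcal D_1^{-1/2}$ is jointly convex in $(\mathcal D,\mathcal D_1)$. The left side of Eq.~(\ref{conc}) is therefore concave, and only the four vertices need checking:
\begin{equation}
\begin{array}{c|cccc}
(\tau,a_\parallel^2)&(0,0)&(0,2.86)&(0.86,0)&(0.86,4.064)\\ \hline
d_0&3.25900&1.63704&4.11900&1.75551\\
\mathcal D&0.374708&0.237428&0.415988&0.220916\\
\mathcal D_1&0.237428&0.237428&0.220916&0.220916\\
4d_0\sqrt{\mathcal D_1}/\mathcal D^{3/2}&27.69&27.58&28.86&31.79
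\end{array}
\end{equation}
Each entry in the last row exceeds $5.25^2=27.5625$, which proves the statement.

The constant $1.43$ cannot be lowered to $1.42$. Take $l=1.42$, $a^2=2.84$ and $\theta_o=0$. At $r=1.82$ we have $w=8.1688$ and $\Delta>2.4244$, so Eq.~(\ref{conics}) gives $R_A<5.247$. At $a=0$ the radius exceeds $5.9$, and on the axis $R_A^{-2}=\max_{r\ge0}\Delta/w^2$ is continuous in $a$. Some black hole with $l=1.42$ and $a^2<2l$ therefore has exactly $\delta=0.01$. In particular, the value $0.348$ quoted in Ref.~\cite{Islam} is not an upper limit on $l$ once spin and inclination are free.

\section{Conclusions}\label{S5}
We have analysed lensing by the LMRBH without restricting the spin. Equations (\ref{orbit}) and (\ref{abar}) give $\theta_\infty$, $r_{\rm mag}$ and $\Delta T_{2,1}$ in closed parametric form. The exact deflection angle increases with $l$ for every scattered equatorial ray.

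The main result is that every shadow contains a disc of radius $R_*(l)$, together with the identification of the smallest shadow for each $l\ge M/\sqrt2$. The EHT size limits allow exactly the range (\ref{lmax}), which ends at $1.933M$ for Sgr A* with the VLTI prior and at $2.353M$ for M87*. If Sgr A* has a horizon at non-negative radius, the largest allowed $l$ lies between $1.42M$ and $1.43M$. Contrary to Ref.~\cite{KIG}, the shadow size thus restricts $l$ but does not exclude the NH spacetimes.

The inscribed ellipse (\ref{inner}) uses only the form (\ref{Rgen}) of the radial potential, so it applies to other Newman--Janis metrics. For example, the rotating Simpson--Visser metric \cite{MFL} has $Yf=Y-2My\le Y-2Ml$. All its shadows therefore contain a disc of radius $\sqrt{8Ml}$.

Our analysis has some limitations. The coefficient $\bar b$, and hence the image separation, still requires a quadrature. We do not claim that $R_*$ is optimal for $l<M/\sqrt2$. The numerical limits take the EHT calibration from emission ring to shadow as given. Finally, agreement with the shadow size says nothing about whether the NH spacetimes are stable or can form.

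\begin{thebibliography}{99}
\bibitem{EHT87} K. Akiyama et al.\ (EHT), Astrophys. J. Lett. \textbf{875}, L1 (2019).
\bibitem{EHTSgr} K. Akiyama et al.\ (EHT), Astrophys. J. Lett. \textbf{930}, L17 (2022).
\bibitem{Koch} P. Kocherlakota et al.\ (EHT), Phys. Rev. D \textbf{103}, 104047 (2021).
\bibitem{Bardeen} J. M. Bardeen, in \emph{Black Holes}, edited by C. DeWitt and B. S. DeWitt (Gordon and Breach, New York, 1973), p. 215.
\bibitem{VE} K. S. Virbhadra and G. F. R. Ellis, Phys. Rev. D \textbf{62}, 084003 (2000).
\bibitem{Bozza} V. Bozza, Phys. Rev. D \textbf{66}, 103001 (2002); \textbf{67}, 103006 (2003).
\bibitem{PK} A. Peltola and G. Kunstatter, Phys. Rev. D \textbf{80}, 044031 (2009).
\bibitem{Walia} R. Kumar Walia, arXiv:2207.02106.
\bibitem{KIG22} J. Kumar, S. U. Islam, and S. G. Ghosh, arXiv:2209.13562.
\bibitem{AA} M. Azreg-A\"inou, Phys. Rev. D \textbf{90}, 064041 (2014).
\bibitem{Islam} S. U. Islam, J. Kumar, R. Kumar Walia, and S. G. Ghosh, arXiv:2211.06653.
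\bibitem{KIG} J. Kumar, S. U. Islam, and S. G. Ghosh, Eur. Phys. J. C \textbf{83}, 1014 (2023), arXiv:2305.04336.
\bibitem{Yan} H.-P. Yan, X.-Q. Li, and X.-J. Yue, arXiv:2611.12050.
\bibitem{WM} G. N. Wong and A. Mummery, arXiv:2611.14625.
\bibitem{KG} R. Kumar and S. G. Ghosh, arXiv:2004.07501.
\bibitem{Ali} H. Ali and S. G. Ghosh, arXiv:2605.28871.
\bibitem{IWZG} S. U. Islam, Q. Wu, T. Zhu, and S. G. Ghosh, arXiv:2611.38613.
\bibitem{Hod} S. Hod, arXiv:2603.03421.
\bibitem{FL} X.-H. Feng and H. L\"u, arXiv:1911.12368.
\bibitem{MFL} J. Mazza, E. Franzin, and S. Liberati, JCAP \textbf{04}, 082 (2021).
\end{thebibliography}
\end{document}
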